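\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[A Short Proof of Hardness for the SMP]{A Short Proof of Shriner's Hardness Theorem for the Subpower Membership Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SMP}{\textnormal{SMP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\begin{abstract}
Shriner proved that if a consistent strong linear Maltsev condition $\M$ entails no cube identities, then the subpower membership problem of any finite algebra reduces to that of a finite algebra satisfying $\M$. We give a short proof. Such a condition can be satisfied by operations that always return either one fixed argument or $0$, and operations of this kind cannot produce a new tuple without zeros. As an application, we construct one algebra that satisfies all such conditions at once and whose subpower membership problem is polynomial time equivalent to the given one.
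\end{abstract}

\maketitle

\section{Introduction}
Each finite algebra $\A$ in a finite language determines a decision problem, its \textit{subpower membership problem}:
\begin{center}
\begin{tabular}{l p{0.70\textwidth}}
\multicolumn{2}{l}{\textbf{SMP($\A$)}} \\
Instance: & Tuples $a_1,\dots,a_n,b \in A^m$, for some $m \geq 1$. \\
Question: & Does the subuniverse $\langle a_1,\dots,a_n\rangle_{\A^m}$ contain $b$?
\end{tabular}
\end{center}
Listing the generated subuniverse takes at most exponential time, and Kozik \cite{Koz} constructed a finite algebra in a finite language for which the problem is EXPTIME-complete. Polynomial time algorithms exist for groups \cite{FHL}, for algebras with a near-unanimity term \cite{BP}, and for algebras in residually small varieties with a cube term \cite{BMS}. Semigroups supply NP-complete and PSPACE-complete cases \cite{BKMS}.

Shriner \cite[Theorem~3.1]{Shr} showed that a consistent strong linear Maltsev condition which entails no cube identities cannot make the problem easier. He adjoins a zero to $\A$ and defines new operations by comparing the equality patterns of tuples of elements and tuples of variables. He verifies the identities through a formula for evaluating linear terms. To justify the reduction, he takes a term tree with as few new symbols as possible and analyzes a highest vertex carrying one.

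In this paper, we prove the same theorem without equality patterns or term trees. We use the elements of the algebra as variables, so that every assignment is a substitution and the identities hold at once. We then apply the hypothesis on cube identities to the operations themselves, before any instance is considered, and find that each new operation returns either one fixed argument or $0$. The reduction follows from this property alone, by writing down one subuniverse. Our proof of the theorem quotes only Kozik's example, which serves, as in \cite{Shr}, to deduce part (ii) from part (i).

The algebra we obtain is Shriner's, described differently, and the substitution that collapses an identity to two variables also occurs in his proof. Kearnes, Kiss and Szendrei \cite{KKS} had earlier adjoined an absorbing zero to control generation in powers, and had proved an analogous theorem for growth rates. Claim~\ref{model} below is a syntactic form of the fact that retractions preserve linear identities (Barto, Opr\v{s}al and Pinsker \cite{BOP}). Claims~\ref{erase} and~\ref{closed} adapt the link between absorbing variables and compatible crosses from the theory of cube term blockers; see Markovi\'c, Mar\'oti and McKenzie \cite{MMM} and Kearnes and Szendrei \cite[Lemma~2.1(5)]{KS}.

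\section{Preliminaries}
All languages are finite, and all reductions are polynomial time many-one reductions. Fix an infinite set $X$ of variables. A \textit{linear term} is a variable or a single operation symbol applied to variables, and a \textit{linear identity} equates two linear terms. A \textit{strong linear Maltsev condition} $\M = (\HH,\Sigma)$ consists of a language $\HH$ and a finite set $\Sigma$ of linear identities in that language.

For a term $t$ and a map $\gamma \colon X \to X$, let $t^\gamma$ be the result of simultaneously substituting $\gamma(x)$ for each variable $x$. Consider the least equivalence relation on linear terms that contains $\Sigma$ and is preserved by all such substitutions. When it relates $u$ to $v$, we write $\Sigma \vdash u \approx v$ and say that $\Sigma$ \textit{entails} $u \approx v$. We call $\M$ \textit{consistent} if $\Sigma$ entails no identity between two distinct variables.

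Fix distinct variables $x$ and $y$. By \textit{cube identities} for a $k$-ary symbol $h$ we mean a nonempty finite list of identities
\[
h(z_1,\dots,z_k) \approx y, \qquad z_1,\dots,z_k \in \{x,y\},
\]
such that each of the $k$ positions is occupied by $x$ in some member of the list. One usually asks for at least two members, which can be arranged by repetition.

These are the notions used in \cite{Shr}. Entailed identities hold in every model of $\Sigma$, so the theorem below also applies when its hypotheses are stated in terms of semantic consequence.

Finally, let $D$ be a set with a distinguished element $0$. We call an operation $g \colon D^k \to D$ \textit{erasing} if there is an index $i$ such that
\[
g(d_1,\dots,d_k) \in \{d_i, 0\} \quad \text{for all } d_1,\dots,d_k \in D.
\]
The nullary operation $0$ also counts as erasing.

\section{The SMP and Erasing Operations}
Here is Shriner's theorem, followed by the new proof.

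\begin{theorem}[Shriner \cite{Shr}]\label{main}
Suppose that the strong linear Maltsev condition $\M = (\HH,\Sigma)$ is consistent, and that there is no $h \in \HH$ for which $\Sigma$ entails cube identities.
\begin{enumerate}
\item[{\rm(i)}] For every finite algebra $\A$ there is a finite algebra $\A_\M$, in a language containing $\HH$, such that $\A_\M \models \Sigma$ and $\SMP(\A)$ reduces to $\SMP(\A_\M)$.
\item[{\rm(ii)}] Some finite algebra $\B_\M$, in a language containing $\HH$, satisfies $\Sigma$ and has an {\rm EXPTIME}-complete subpower membership problem.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\A = \langle A;\F\rangle$, and let $D = A \cup \{0\}$ with $0 \notin A$. Extend each operation of $\A$ to $D$ by giving it the value $0$ whenever some argument is $0$, and call the resulting algebra $\A^0$.

After renaming, we may assume that $\F \cap \HH = \emptyset$ and that $D \subseteq X$. Thus \textit{the elements of $D$, including $0$, are variables}. For a linear $\HH$-term $t$ with variables in $D$, put
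\[
[t] =
\begin{cases}
a & \text{if } a \in A \text{ and } \Sigma \vdash t \approx a,\\
0 & \text{if there is no such } a.
\end{cases}
\]
By consistency, there is at most one such $a$, and $[d] = d$ for every $d \in D$. Let $\A_\M$ be the expansion of $\A^0$ by the operations
\[
h^{\A_\M}(d_1,\dots,d_k) = [h(d_1,\dots,d_k)] \qquad (h \in \HH).
\]

\begin{claim}\label{model}
$\A_\M \models \Sigma$.
\end{claim}
\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Under an assignment $\gamma \colon X \to D$, a linear $\HH$-term $t$ takes the value $[t^\gamma]$. For a variable this is the equation $[d]=d$, and for any other linear term it is the definition of the operations. If $u \approx v$ belongs to $\Sigma$, then $\Sigma \vdash u^\gamma \approx v^\gamma$, so $[u^\gamma] = [v^\gamma]$.
\end{proof}

\begin{claim}\label{erase}
For every $h \in \HH$, the operation $h^{\A_\M}$ is erasing.
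\end{claim}
\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Suppose this fails for a symbol $h$ of arity $k \geq 1$. Then for each position $i$ there are $d_1,\dots,d_k \in D$ and $a \in A$ with
\[
\Sigma \vdash h(d_1,\dots,d_k) \approx a \quad\text{and}\quad d_i \neq a.
\]
Substitute $y$ for $a$, and $x$ for every other variable. The resulting identity has $x$ in position $i$ and $y$ on the right. As $i$ varies we obtain cube identities for $h$, contrary to the hypothesis.

If $h$ is nullary, then $[h]=0$: from $\Sigma \vdash h \approx a$ we would get both $h \approx x$ and $h \approx y$ by substitution, contrary to consistency.
\end{proof}

The rest of the argument makes no use of $\Sigma$. For $m \geq 1$, let $Z = D^m \setminus A^m$ be the set of tuples with at least one zero entry.

\begin{claim}\label{closed}
Let $\D$ be any expansion of $\A^0$ by erasing operations. If $S$ is a subuniverse of $\A^m$, then $S \cup Z$ is a subuniverse of $\D^m$.
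\end{claim}
\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Let $e = g(c_1,\dots,c_k)$, where $g$ is a basic operation and $c_1,\dots,c_k \in S \cup Z$. We may assume that $e$ has no zero entry. If $g$ is erasing, then $e$ equals one of the $c_i$. If $g$ is an operation of $\A^0$, then no $c_i$ has a zero entry, so all $c_i$ lie in $S$, and hence so does $e$.
\end{proof}

By Claim~\ref{erase}, we may take $\D = \A_\M$. Given $a_1,\dots,a_n \in A^m$, let $S = \langle a_1,\dots,a_n\rangle_{\A^m}$. Then
\begin{equation}\label{sandwich}
S \subseteq \langle a_1,\dots,a_n\rangle_{\D^m} \subseteq S \cup Z,
\end{equation}
where the first inclusion holds because $\A$ is a subalgebra of $\A^0$, and the second by Claim~\ref{closed}. A tuple $b \in A^m$ is not in $Z$, so it is generated in $\D^m$ exactly when it is generated in $\A^m$. Thus the identity map on instances reduces $\SMP(\A)$ to $\SMP(\A_\M)$.

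(ii) Apply (i) to a finite algebra $\B$ with $\SMP(\B)$ EXPTIME-complete \cite{Koz}. Then $\SMP(\B_\M)$ is EXPTIME-hard, and like every subpower membership problem it lies in EXPTIME.
\end{proof}

\section{Applications}
Claim~\ref{closed} allows arbitrary erasing operations, so we may adjoin all of them. Doing so removes the dependence on $\M$ and also gives a reduction in the opposite direction. With $D$ and $\A^0$ as above, let $\A^*$ be the expansion of $\A^0$ by the constant $0$ and all binary erasing operations on $D$.

\begin{corollary}\label{equiv}
Let $\A$ be a finite algebra with at least two elements.
\begin{enumerate}
\item[{\rm(i)}] Every erasing operation on $D$ is a term operation of $\A^*$. Hence every condition $\M$ as in Theorem~\ref{main} is satisfied by term operations of $\A^*$.
\item[{\rm(ii)}] The problems $\SMP(\A)$ and $\SMP(\A^*)$ reduce to each other.
\end{enumerate}
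\end{corollary}
\begin{proof}
(i) The basic operations of $\A^*$ include
\[
x - y = \begin{cases} 0 & \text{if } x = y,\\ x & \text{otherwise,}\end{cases}
\qquad
s_d(x,y) = \begin{cases} x & \text{if } y = d,\\ 0 & \text{otherwise}\end{cases}
\qquad (d \in D).
\]
Let $g$ be a $k$-ary erasing operation with index $i$. For $\overline{d} \in D^k$, the term
\[
t_{\overline{d}} = s_{d_k}(\cdots s_{d_2}(s_{d_1}(x_i,x_1),x_2)\cdots,x_k)
\]
has value $d_i$ at $\overline{d}$ and value $0$ elsewhere. To obtain a term for $g$, start with $x_i$ and successively subtract $t_{\overline{d}}$ for each $\overline{d}$ with $g(\overline{d}) = 0$. The second assertion now follows from Claims~\ref{model} and~\ref{erase}.

(ii) The inclusions \eqref{sandwich} with $\D = \A^*$ reduce $\SMP(\A)$ to $\SMP(\A^*)$. Conversely, let $a_1,\dots,a_n,b \in D^m$. Put $N = \{j \mid b(j) \neq 0\}$, and let $r_j = (a_1(j),\dots,a_n(j))$ for $1 \leq j \leq m$. If $N = \emptyset$, then $b$ is the value of the constant $0$. If $N \neq \emptyset$, we show that $b \in \langle a_1,\dots,a_n\rangle_{(\A^*)^m}$ exactly when
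\begin{enumerate}
\item[(a)] $r_j \neq r_\ell$ whenever $j \in N$ and $\ell \notin N$, and
\item[(b)] the restriction $b|_N$ lies in the subuniverse $S$ of $\A^N$ generated by those $a_i|_N$ that have no zero entry.
\end{enumerate}

Suppose that $b$ is generated. Then $b(j)$ is a function of $r_j$, which gives (a). By Claim~\ref{closed}, the set $S \cup (D^N \setminus A^N)$ is a subuniverse of $(\A^*)^N$. It contains every $a_i|_N$, and therefore $b|_N$, which gives (b).

Suppose that (a) and (b) hold. Applying a term that witnesses (b) to the unrestricted tuples, we generate a tuple $c$ with $c|_N = b|_N$. Let $g(x,\overline{y})$ be $x$ if $\overline{y} \in \{r_j \mid j \in N\}$, and $0$ otherwise. Then $g$ is a term operation by (i), and $g(c,a_1,\dots,a_n) = b$ by (a).

Condition (a) can be tested in polynomial time, and (b) is an instance of $\SMP(\A)$. If no generator remains in (b), we decide it directly: $b|_N$ must be a constant tuple whose entry lies in the least subuniverse of $\A$. Whenever the answer has been found directly, we output a fixed instance of $\SMP(\A)$ with that answer. Both answers occur, since for distinct $a,a' \in A$ the pair $(a,a)$ generates itself but not $(a,a')$.
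\end{proof}

We conclude by recovering three examples of Shriner from this one construction. The EXPTIME-complete case is in \cite{Shr}. The other two cases were left open there and settled in his thesis \cite{Thesis}.

\begin{corollary}
For each of the classes {\rm NP}, {\rm PSPACE} and {\rm EXPTIME}, some finite algebra in a congruence distributive and congruence $3$-permutable variety has a subpower membership problem that is complete for that class.
\end{corollary}
\begin{proof}
By \cite{BKMS,Koz}, there is a finite algebra $\A$, with at least two elements, such that $\SMP(\A)$ is complete for the class. By Corollary~\ref{equiv}(ii), so is $\SMP(\A^*)$. Define operations on $D$ by
\begin{align*}
q_1(x,y,z) &= x \ \text{ if } x \in \{y,z\}, & p_1(x,y,z) &= x \ \text{ if } y = z,\\
q_2(x,y,z) &= z \ \text{ if } x \in \{y,z\}, & p_2(x,y,z) &= z \ \text{ if } x = y,
\end{align*}
with value $0$ in all other cases. They are erasing, so they are term operations of $\A^*$. They satisfy J\'onsson's identities
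\begin{gather*}
q_1(x,x,y) \approx q_1(x,y,x) \approx q_2(x,y,x) \approx x,\\
q_1(x,y,y) \approx q_2(x,y,y), \qquad q_2(x,x,y) \approx y,
\end{gather*}
which imply congruence distributivity \cite{Jon}, and the Hagemann--Mitschke identities
\[
p_1(x,y,y) \approx x, \qquad p_1(x,x,y) \approx p_2(x,y,y), \qquad p_2(x,x,y) \approx y,
\]
which imply congruence $3$-permutability \cite{HM}.
\end{proof}

\end{document}
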